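# $k$-Center Clustering with Outliers in Two MPC Rounds: Tight Memory Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ be a set of $n$ points in a metric space of constant doubling dimension $d$, distributed adversarially over the machines of a Massively Parallel Computation (MPC) system. We study the local memory needed to compute, in two rounds, an $(\varepsilon,k,z)$-coreset of $P$ for the $k$-center problem with $z$ outliers. Write $K=k/\varepsilon^d$. De Berg, Biabani and Monemizadeh gave two-round algorithms with local memory $\tilde O(\sqrt{nK}+z)$ and $O(n^{1/3}(K+z)^{2/3})$. We obtain the following results, where
$$s^*:=\big(n(K^2+z)\big)^{1/3}+z .$$
All our coresets have size $O(K+z)$.

- **A randomized algorithm.** Local memory $O(s^*)$ and linear total memory suffice.
- **A matching lower bound.** For $k\ge2$, every randomized two-round algorithm with linear total memory needs local memory $\Omega(s^*)$, if it treats points as indivisible and accesses the metric through distance queries.
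- **Deterministic algorithms.** Local memory $O((n(K+\log(z+2))(K+z))^{1/3}+z)$ suffices in general. For point sets of polynomial spread whose points are stored as bit strings, $\tilde O(s^*)$ suffices.

## 1 Introduction

In the *$k$-center problem with $z$ outliers* we are given a set $P$ of $n$ points in a metric space $(X,\mathrm{dist})$. We look for the smallest radius $\mathrm{opt}(P)$ such that $k$ balls of that radius, centered in $X$, miss at most $z$ points of $P$. If the points have positive integer weights, the missed weight must be at most $z$. We assume that $X$ has constant doubling dimension $d$, so that $2^d$ balls of radius $r/2$ suffice to cover any ball of radius $r$. Throughout, $0<\varepsilon\le1$ and $K=k/\varepsilon^d$. Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $n$.

In the MPC model, $P$ is split arbitrarily but evenly over $m\le n$ machines. In each round, every machine performs a local computation and then sends messages. After the last round one machine, the *coordinator*, reports the answer. A word holds a point, a distance, or an $O(\log n)$-bit integer. The *load* is the largest number of words that a machine sends or receives in a round. The *local memory* bounds the input, the load and the workspace of every machine.

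We use the coresets of De Berg, Biabani and Monemizadeh [3].

**Definition 1.** A subset $P^*\subseteq P$ with positive integer weights is an *$(\varepsilon,k,z)$-coreset* of $P$ if it has two properties.

1. $|\mathrm{opt}(P^*)-\mathrm{opt}(P)|\le\varepsilon\cdot\mathrm{opt}(P)$.
2. Whenever $k$ balls of equal radius miss weight at most $z$ of $P^*$, the same balls with radius increased by $\varepsilon\cdot\mathrm{opt}(P)$ miss at most $z$ points of $P$.

| rounds | local memory | deterministic | ref. |
|---|---|---|---|
| 1 | $\sqrt{n(k+z)}/\varepsilon^d$ | yes | [5] |
| 2 | $\sqrt{nK}+\sqrt{n/K}\log(z+1)+z$ | yes | [3] |
| 2 | $n^{1/3}(K+z)^{2/3}$ | yes | [3] |
| 2 | $(n(K+\log(z+2))(K+z))^{1/3}+z$ | yes | Theorem 6 |
| 2 | $s^*=(n(K^2+z))^{1/3}+z$ | no | Theorem 7 |
| 2 | $\boldsymbol{\Omega(s^*)}$ | no | Theorem 8 |
| 2 | $\tilde O(s^*\log(2\Delta))$ | yes | Theorem 16 |

*Table 1. Asymptotic bounds for adversarially distributed input. The lower bound is in bold and holds in the setting of Section 4. The last row assumes that points are bit strings with distances in $[1,\Delta]$.*

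**Our algorithms and relation to previous work.** Malkomes et al. [14] and Ceccarello, Pietracaprina and Pucci [5] gave one-round algorithms in which every machine reserves room for $z$ outliers. Guha, Li and Zhang [12] used an extra round to divide the outlier budget among the machines. Ding et al. [9] and De Berg et al. [3, Theorem 10] applied this idea to coresets in doubling metrics. In all of these algorithms the coordinator hears from every machine, which forces local memory $\Omega(\sqrt n)$. The multi-round algorithm of [3], run for two rounds, gives the third row of Table 1. It goes below $\sqrt n$ only when $K+z$ is below $n^{1/4}$.

The bounds of Theorems 6 and 7 are never worse than either two-round bound of [3], and they are polynomially better in a wide range. For $K=n^{1/5}$ and $z=n^{2/5}$, both earlier bounds are $n^{9/15}$. Theorem 6 gives $n^{8/15}$, and Theorem 7 gives the optimal $n^{7/15}$.

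Our algorithms merge small local summaries and divide the outlier budget at the same time. A machine may then learn, after sending its summary, that the summary was too coarse. It sends a finer one directly to the coordinator, which cancels the first.

A separate line of work reaches local memory $n^\sigma$ for any fixed $\sigma>0$ by spending more rounds. See [8] for Euclidean $k$-center, [17] for outliers, and [4, 15] for general tools in doubling metrics. These results do not address two rounds.

**Lower bounds.** Earlier lower bounds for distributed clustering include bounds on total communication [1] and on the approximation ratio when machines report only to a coordinator [6]. Our bound lets all machines exchange points in the first round. It applies to *point-based* algorithms, a metric analogue of the tuple-based algorithms of Beame, Koutris and Suciu [2]. The MPC algorithms of [3] and those of Theorems 6 and 7 are point-based.

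**What remains open.** Theorem 6 matches the lower bound when $z=O(K)$ or $z\ge\sqrt{n(K+\log n)}$. Between these ranges we do not know whether a deterministic point-based algorithm can achieve $O(s^*)$. The algorithm of Theorem 16 is not point-based, since it combines points by exclusive-or, and it uses exponential local time. We prove no lower bound for algorithms that encode points or exploit coordinates.

## 2 Farthest-first summaries provide coresets

Write $\mathrm{opt}=\mathrm{opt}(P)$. A weighted set $S\subseteq P$ is a *$\gamma$-cover* of $P$ if some map from $P$ onto $S$ moves each point by at most $\gamma$, and the weight of each $q\in S$ is the number of points mapped to $q$. An $(\varepsilon\cdot\mathrm{opt})$-cover is called a mini-ball covering in [3].

**Lemma 2** ([3, Lemma 3])**.** *Every $(\varepsilon\cdot\mathrm{opt})$-cover of $P$ is an $(\varepsilon,k,z)$-coreset of $P$.*

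We build covers with the farthest-first traversal of Gonzalez [11], as in [5, 14]. Order a weighted set $Q\subseteq P$ as $q_1,q_2,\dots$, so that each point is as far as possible from the set of its predecessors. This order ignores the weights. The first point and all ties are decided by a fixed order on the names of the points. Let
$$r_j(Q)=\max_{q\in Q}\mathrm{dist}(q,\{q_1,\dots,q_j\}).$$
The *summary* $F_j(Q)$ is the list $q_1,\dots,q_j$, where each point of $Q$ gives its weight to the nearest list point, with ties going to the earliest. For $j\ge|Q|$ we set $F_j(Q)=Q$ and $r_j(Q)=0$. For $j<|Q|$, the points $q_1,\dots,q_{j+1}$ have pairwise distances at least $r_j(Q)$.

Let $Z$ be the set of outliers of a fixed optimal solution. For a positive integer $\nu$ chosen later, put
$$\delta=\varepsilon\cdot\mathrm{opt}/\nu,\qquad \kappa=k\lceil(4\nu/\varepsilon)^d\rceil .$$
The machines know $\kappa$, but not $\delta$ or $Z$. The following packing bound is standard. Its proof, like the other proofs missing from the main text, is in the appendix.

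**Lemma 3.** *A subset of $P$ with pairwise distances greater than $\delta$ has at most $\kappa$ points outside $Z$. Consequently, $r_j(Q)\le\delta$ whenever $Q\subseteq P$ and $j\ge\kappa+|Q\cap Z|$.*

## 3 Two-round algorithms

Let $P_i$ be the input of machine $M_i$. The *excess* $e_i$ of $M_i$ is the least $e\ge0$ with $r_{\kappa+e}(P_i)\le\delta$. Lemma 3 gives $e_i\le|P_i\cap Z|$, so $\sum_ie_i\le z$.

For a parameter $g\le m$, split the machines into $\lfloor m/g\rfloor$ *groups* with sizes in $[g,2g)$. We first show how a machine can bound its excess by talking only to its own group. Part (a) below is essentially the mechanism of [3], which refines [12]. Part (b) saves a logarithmic factor by selecting from a random sample, in the spirit of [10].

**Lemma 4.** *In one round, each machine $M_i$ can compute a quota $b_i$ in either of the following ways.*

- *(a) It deterministically sends $O(\log(z+2))$ words to each member of its group. Then $b_i\ge e_i$ for all $i$, and the quotas of each group sum to at most $2z$.*
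- *(b) It sends $O(1)$ words to each member of its group. With probability at least $0.99$ we have $b_i\ge e_i$ for all $i$. The quotas of each group have expected sum at most $18z$.*

*Proof.* If $z=0$, take $b_i=0$. Otherwise give $M_i$ the *keys* $(i,j)$ for $1\le j\le z$, where $(i,j)$ has value $r_{\kappa+j-1}(P_i)$. Order the keys of a group by decreasing value, breaking ties by increasing $j$ and then by $i$. The keys of each machine then appear in order of $j$. Call $(i,j)$ *essential* if $j\le e_i$, or equivalently if its value exceeds $\delta$. The essential keys form a prefix of the order.

(a) Each machine announces the keys for which $j$ is a power of two, with their values. For an announced key $\theta$, let $a_i(\theta)$ be the largest $j$ such that $(i,j)$ is announced and does not come after $\theta$. If there is no such $j$, let $a_i(\theta)=0$. Let $\theta^*$ be the last announced key with $\sum_i a_i(\theta^*)\le z$, where the sum is over the group. It exists, because the first announced key gives sum 1. Set $b_i=2a_i(\theta^*)$. The quotas sum to at most $2z$.

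Suppose $e_i>0$, and let $j$ be the largest power of two with $j\le e_i$. The key $\theta=(i,j)$ and all earlier keys are essential, so $\sum_l a_l(\theta)\le\sum_l e_l\le z$. Hence $\theta^*$ does not precede $\theta$, and $b_i\ge2j>e_i$.

(b) Each machine announces one of its keys, chosen uniformly at random. If the group has fewer than five machines, set $b_i=z$. Otherwise let $\theta^*$ be the fifth announced key, and let $b_i$ be the number of keys of $M_i$ that do not come after $\theta^*$.

If some $b_i<e_i$, then at least five essential keys were announced. Over all groups together, this has probability at most $(\sum_ie_i/z)^5/5!\le1/120$.

In a group of at least five machines, the quotas sum to the position of $\theta^*$ among all keys of the group. This position exceeds $x$ only if there are more than $x$ keys and at most four of the first $x$ are announced. The number announced among the first $x$ is a sum of independent indicators with mean $x/z$. For $x\ge10z$, the Chernoff bound therefore gives probability at most $e^{-x/(8z)}$. The expected position is at most $10z+\sum_{x\ge1}e^{-x/(8z)}\le18z$. ∎

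For the rest of this section let $\nu=3$, so that $\kappa=O(K)$. Besides $g$, the algorithm has integer parameters $H\le\min(g,\kappa)$ and $t$. In each group, $H$ machines also act as *hubs*, numbered modulo $H$.

> **Algorithm 1.** A two-round algorithm for an $(\varepsilon,k,z)$-coreset
>
> **Round 1, at each machine $M_i$:**
> 1. Compute $S_i=F_{2\kappa}(P_i)$.
> 2. Choose $\sigma_i\in\{0,\dots,H-1\}$ uniformly at random. Send the $a$-th point of $S_i$, with its weight, to hub $a+\sigma_i$ of the group.
> 3. Send the messages of Lemma 4.
>
> **Round 2, at each machine $M_i$:**
> 1. If $M_i$ is a hub and received the weighted set $Q$, send $F_{\kappa+t}(Q)$ to the coordinator.
> 2. Compute $b_i$. If $b_i>\kappa$, then $M_i$ is *heavy*, and it sends $F_{\kappa+b_i}(P_i)$, $S_i$ and $\sigma_i$ to the coordinator.
>
> **At the coordinator:**
> 1. For each heavy $M_i$ and each $p\in S_i$, find the point to which the hub of $p$ gave the weight of $p$, and subtract that weight. Discard points of weight zero.
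> 2. Let $P'$ be the union of the remaining hub summaries and the summaries $F_{\kappa+b_i}(P_i)$ of the heavy machines, adding the weights of repeated points.
> 3. Report $F_{\kappa+z}(P')$.

The coordinator can carry out its first step because it holds both $p$ and the hub's ordered list, so it can repeat the hub's nearest-point assignment.

**Lemma 5.** *If $b_i\ge e_i$ for all $i$ and no hub receives more than $t$ points of $Z$, then Algorithm 1 reports an $(\varepsilon,k,z)$-coreset of size at most $\kappa+z$. If the messages of Lemma 4 have $q$ words, the loads of the two rounds are*
$$O\big(g(\kappa/H+q)\big)\qquad\text{and}\qquad O\Big(\frac mg\,H(\kappa+t)+\sum_ib_i\Big).$$

*Proof.* After the subtraction, the hub summaries carry exactly the weight of the machines that are not heavy. Such a machine has $e_i\le\kappa$, so forming $S_i$ moves its points by at most $\delta$. By Lemma 3, the hubs move them by at most another $\delta$. A heavy machine has $r_{\kappa+b_i}(P_i)\le\delta$. Thus $P'$ is a $2\delta$-cover of $P$. By Lemma 3 the output is a $3\delta$-cover, and Lemma 2 applies.

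In Round 1, a hub receives at most $\lceil2\kappa/H\rceil\le3\kappa/H$ points from each of fewer than $2g$ machines. Each machine sends at most $2\kappa\le2g\kappa/H$ points. In Round 2, at most $mH/g$ hubs send at most $\kappa+t$ points each. A heavy machine sends at most $3\kappa+b_i\le4b_i$ points. ∎

Our memory bounds have the form $O(n/m+\sqrt{mA}+z)$, and we choose $m$ as follows. Put $s=(nA)^{1/3}+z$. If $s\ge n$, a single machine suffices. Otherwise $m=\lceil n/s\rceil\le2n/s$ gives
$$n/m+\sqrt{mA}+z=O(s)\qquad\text{and}\qquad ms=O(n).\tag{1}$$

**Theorem 6 (Deterministic algorithm).** *Let $A=(K+\log(z+2))(K+z)$. For any $m\le n$, an $(\varepsilon,k,z)$-coreset of size $O(K+z)$ can be computed deterministically in two rounds with local memory $O(n/m+\sqrt{mA}+z)$. For a suitable $m$, the local memory is $O((nA)^{1/3}+z)$ and the total memory is $O(n)$.*

*Proof.* Let $\kappa'=\kappa+\lceil\log(z+2)\rceil$ and $L=\lceil\sqrt{m\kappa'(\kappa+z)}\rceil+\kappa'+z$. Then $L=O(\sqrt{mA}+z)$. Use Lemma 4(a) with
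$$g=\min(m,\lfloor L/\kappa'\rfloor),\qquad H=1,\qquad t=z .$$
The algorithm is deterministic, and both conditions of Lemma 5 hold. The first load is $O(g\kappa')=O(L)$. The second is $O((m/g)(\kappa+z))$, which is $O(L)$ because $m/g\le\max(1,2m\kappa'/L)$. Now apply (1). ∎

Machines other than the coordinator need only $O(n/m+g\kappa')$ memory. So with $m=\Theta(\sqrt{n/K})$ we also recover the separate bound that [3] gives for them.

The product $Kz$ in Theorem 6 arises because one hub serves only $L/\kappa'$ machines and must still reserve room for $z$ outliers. Ceccarello et al. [5] observed that a random distribution of the input spreads the outliers evenly. The shifts $\sigma_i$ achieve this among the hubs of a group, for any input.

**Theorem 7 (Randomized algorithm).** *For any $m\le n$ and any distribution of the input, an $(\varepsilon,k,z)$-coreset of size $O(K+z)$ can be computed in two rounds, with probability at least $9/10$, using local memory $O(n/m+\sqrt{m(K^2+z)}+z)$. For a suitable $m$, the local memory is*
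$$O\Big(\big(n(K^2+z)\big)^{1/3}+z\Big)$$
*and the total memory is $O(n)$.*

*Proof.* Let $L=\lceil\sqrt{m(\kappa^2+z)}\rceil+z$. Use Lemma 4(b) with
$$g=\min(m,L),\qquad H=\lceil g\kappa/L\rceil,\qquad t=6(\kappa+\lceil z/H\rceil).$$
Since $g\le L$ and $\kappa\le L$, we have $H\le\min(g,\kappa)$.

Let $Y_h$ be the number of points of $Z$ that hub $h$ receives, and let $\mu_h$ be its mean. Then $\mu_h\le z/H$, and $\sum_h\mu_h\le z$, where the sum is over the hubs of all groups. The contributions of different machines to $Y_h$ are independent and lie in $[0,3\kappa/H]$. Hence $\mathrm{Var}(Y_h)\le3\kappa\mu_h/H$. Moreover,
$$(t-\mu_h)^2\ge25(\kappa+z/H)^2\ge100\kappa z/H .$$
By Chebyshev's inequality, $\sum_h\Pr[Y_h>t]\le0.03$. This is trivial if $z=0$.

By Markov's inequality, $\sum_ib_i\le360zm/g$ with probability at least $0.95$. So with probability at least $0.91$, this bound and both conditions of Lemma 5 hold.

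The first load is $O(g\kappa/H+g)=O(L)$. The second is $O((m/g)(H\kappa+z))$. If $g=L$, this is $O(m(\kappa^2+z)/L)=O(L)$. If $g=m$, it is $O(m\kappa^2/L+\kappa+z)=O(L)$. Now apply (1). ∎

## 4 A tight lower bound for two-round algorithms

**Lower-bound setting.** An algorithm is *point-based* if it obeys the following rules.

- An input point is an opaque object, named by its initial machine and its index there.
- A machine *holds* a point if the point is in its input or was sent to it by a machine holding it. Sending a point costs one word.
- A machine learns about the input only from its messages and from the distances between points that it holds.
- The coordinator reports only points that it holds.

Every message costs at least one word, but we do not limit the information in a word. Local computation is unrestricted, and the machines may share random bits. A run *succeeds* if no machine exceeds its memory and the output is an $(\varepsilon,k,z)$-coreset. We do not restrict the weights of this coreset.

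**Theorem 8 (Lower bound).** *Let $d\ge1$ be an integer, $k\ge2$, $0<\varepsilon<1$ and $n\ge100(K+z)$. Suppose a point-based two-round algorithm with $m$ machines of local memory $s$ succeeds with probability at least $9/10$ on every $n$-point input from a space of doubling dimension at most $d$. Let $\beta=ms/n$. Then*
$$s=\Omega\Big(\min\Big\{\big(n(K^2+z)\big)^{1/3}+z,\ \ n/\beta^2\Big\}\Big).$$

Thus $s=\Omega(s^*)$ for linear total memory, and indeed for all $\beta=O(\sqrt{n/s^*})$. The theorem follows from Lemmas 12 and 13, which treat $K$ and $z$ separately.

**The metric space.** Let $h=\lceil\log(1/\varepsilon)\rceil\ge1$ and $\eta=2^{1-h}$, so that $\varepsilon<\eta\le1$. The elements of $X$ are triples $(R,x,\mu)$, with a *region* $R\in\{0,1\}^n$, a string $x\in\{0,1\}^{d(h+n)}$, and a *layer* $\mu\in\{0,1\}$.

Read $x$ as a sequence of $d$-bit letters. Let $D(x,x)=0$. For $x\ne x'$ let $D(x,x')=2^{-j}$, where $j$ is the number of initial letters on which they agree. Distances in $X$ are as follows.

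- Elements of different regions have distance $2^{n+2-j}\ge8$, where $j$ is the length of the common prefix of the regions.
- Elements of the same region and the same layer have distance $D(x,x')$.
- Elements of the same region and different layers have distance $3-D(x,x')$.

**Lemma 9.** *$X$ is a metric space of doubling dimension at most $d$.*

A *site* is given by a region and the first $dh$ bits of $x$, which we call the *site bits*. Input points always lie in layer 0. Each has its own fixed value of the last $dn$ bits, which keeps the points distinct. So we specify an input by assigning a site to each point. The distance between points in different sites depends only on the sites, and it is at least $\eta$.

Call a region *large* if it contains at least two input points. Call the input *regular* if exactly $k$ regions are large and exactly $z$ regions contain a single input point.

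**Lemma 10.** *Let $P$ be regular, and let $p\in P$ lie in a large region and be alone in its site. Then every $(\varepsilon,k,z)$-coreset $P^*$ of $P$ contains $p$.*

*Proof.* As in the streaming lower bound of [3], we first rule out overweighted outliers. We have $\mathrm{opt}\le1$. Take an optimal solution for $P^*$ and increase its radius by $\varepsilon\cdot\mathrm{opt}$. The radius is then below 3, so each ball stays within one region, and the balls miss at most $z$ points of $P$. At least $z$ of the $k+z$ occupied regions contain no center. These must be exactly the $z$ regions with a single point. The optimal solution for $P^*$ misses those regions too, so their total weight in $P^*$ is at most $z$.

Now let $p=(R,x,0)$ and suppose $p\notin P^*$. Place a ball of radius $3-\eta$ at $(R,x,1)$, and one at an input point of each other large region. These balls cover all input points of the large regions except $p$. Hence they miss weight at most $z$ of $P^*$. After expansion their radius is at most $3-\eta+\varepsilon<3$. They still miss $p$ and the $z$ single points, contradicting Definition 1. ∎

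The *view* of a machine after Round 1 consists of the random bits, its messages, and the distances between the points that it holds. A machine *forwards* $p$ if its view makes it send $p$ to the coordinator, whether or not another machine has exceeded its memory. The coordinator is said to forward all points that it holds after Round 1. Every reported point is forwarded.

**Lemma 11.** *Suppose a random input has exactly $M$ marked points, and a uniformly chosen marked point is forwarded with probability at least $0.6$. Then $M\le6s$.*

*Proof.* A successful run forwards at most $3s$ points. Hence $0.6\le0.1+3s/M$. ∎

In both constructions we compare an input $P$, which has many marked points, with an input $\tilde P$ in which Lemma 10 applies to one of them. A machine that forwards this point in $\tilde P$ will usually have the same view in $P$.

We have $s\ge n/m$, so $\beta\ge1$ and we may assume $m\ge12$. Put $m'=\lfloor m/2\rfloor$ and $u=\lfloor n/m\rfloor$. Then
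$$m'\ge m/3,\qquad m'-1\ge m/4,\qquad \frac{s}{2\beta}=\frac{n}{2m}\le u\le s .$$
We vary the positions of at most $u$ points on each of the first $m'$ machines. The other points are *padding*, and there are at least $n/2\ge2k+z$ of them. They have fixed positions in regions whose first bit is 1. All distances between such regions and regions whose first bit is 0 are equal.

### 4.1 An $\Omega((nK^2)^{1/3})$ lower bound

**Lemma 12.** *Under the assumptions of Theorem 8, $s=\Omega(\min\{(nK^2)^{1/3},\,n/\beta^2\})$.*

*Proof.* Let $2^{a_0}$ be the largest power of two less than $k$. Let $N$ be the largest power of two with $N\le\min(u,2^{a_0+dh-1})$. Then $N\ge\min(u/2,K/4)$. Write $N=2^{a+b}$ with $0\le a\le a_0$ and $0\le b\le dh-1$.

A *class* is a string $c\in\{0,1\}^{a+b}$. For $\gamma\in\{0,1\}$, let $\mathrm{site}(c,\gamma)$ have region $0\cdots0\,c_1\cdots c_a$ and site bits $c_{a+1}\cdots c_{a+b}\,0\cdots0\,\gamma$. For $c\ne c'$, the distance between $\mathrm{site}(c,\gamma)$ and $\mathrm{site}(c',\gamma')$ depends only on $c\oplus c'$.

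*The input $P$.* Put
$$\ell=1+\Big\lfloor\frac{(m'-1)N}{500s}\Big\rfloor\le m' .$$
Independently and uniformly, choose a string $\sigma_i\in\{0,1\}^{a+b}$ for each $i\le m'$ and an $\ell$-subset $I_c\subseteq\{1,\dots,m'\}$ for each class $c$. Machine $M_i$ has a point $p_{i,v}$ for each $v\in\{0,1\}^{a+b}$. This point has class $c=v\oplus\sigma_i$. If $i\in I_c$, it is marked and lies in $\mathrm{site}(c,1)$. Otherwise it lies in $\mathrm{site}(c,0)$. The padding forms $k-2^a$ large regions and $z$ regions with a single point. There are $N\ell$ marked points.

The distances within the input of a machine do not depend on the $\sigma_i$ or the $I_c$. So all messages of Round 1 are determined by the algorithm's random bits.

*The input $\tilde P$.* Choose a class $c$ and then $i\in I_c$ uniformly at random. Let $v=c\oplus\sigma_i$ and $p=p_{i,v}$. Then $p$ is a uniformly chosen marked point. Moreover, the pair $(i,v)$ is uniform and independent of the strings $\sigma_1,\dots,\sigma_{m'}$. Obtain $\tilde P$ from $P$ by replacing $I_c$ with $\{i\}$.

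The input $\tilde P$ is regular, and $p$ is alone in its site. With probability at least $0.9$ the run on $\tilde P$ succeeds. In that case Lemma 10 shows that some machine forwards $p$. Let $T$ be the first such machine.

*Comparing the views.* Call $p$ *crowded* if some machine that holds $p$ after Round 1 also holds at least $10s/N$ other points of class $c$. Fix random bits for which Round 1 respects the memory bound. Also fix $(i,v)$, $\sigma_i$, and a machine holding $p$. This machine holds at most $2s$ points. The number $Y$ of its other points of class $c$ is a sum of independent indicators, one for each $i'\ne i$, and its mean is at most $2s/N$. Therefore $\mathbf E[2^Y]\le e^{2s/N}$, and
$$\Pr[Y\ge10s/N]\le e^{2s/N}\,2^{-10s/N}.$$
Since $M_i$ sends at most $s$ points, the number of machines holding $p$ is at most $1+s/N\le e^{s/N}$ on average over $v$. As $s\ge N$, the point $p$ is crowded with probability at most $(e^3/2^{10})^{s/N}<0.02$.

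Now condition on $\tilde P$, $p$ and the random bits, and suppose that the run succeeds and $p$ is not crowded. The set $I_c\setminus\{i\}$ is still a uniform $(\ell-1)$-subset of the other $m'-1$ indices. So the probability that $T$ holds a point whose position differs between $P$ and $\tilde P$ is at most
$$\frac{10s}{N}\cdot\frac{\ell-1}{m'-1}\le0.02 .$$
If $T$ holds no such point, it has the same view in both inputs and forwards $p$ in $P$.

Thus $p$ is forwarded in $P$ with probability at least $0.86$. Lemma 11 gives $N\ell\le6s$, and hence $mN^2=O(s^2)$. If $N\ge K/4$, then $m\ge n/s$ yields $nK^2=O(s^3)$. Otherwise $N\ge u/2\ge s/(4\beta)$. Then $m=O(\beta^2)$ and $s\ge n/m=\Omega(n/\beta^2)$. ∎

### 4.2 An $\Omega((nz)^{1/3}+z)$ lower bound

Definition 1 does not force a coreset to contain the outliers, so even the bound $\Omega(z)$ needs an argument. We hide one close pair, which the coreset must contain, among $\Theta(z)$ isolated points.

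**Lemma 13.** *Under the assumptions of Theorem 8, $s=\Omega(\min\{(nz)^{1/3}+z,\,n/\beta\})$.*

*Proof.* Let $y$ be the largest power of two with $2y\le z+2$. Then $z/4<y\le n/200$. From the first $m'$ machines form $B=\lfloor m'/\lceil y/u\rceil\rfloor$ disjoint *blocks* of $\lceil y/u\rceil$ machines each. If $y\le u$, then $B=m'\ge m/3$. If $y>u$, then $B\ge\lfloor n/(12y)\rfloor\ge n/(24y)$. In both cases $B\ge4$.

Block $i$ has a point $p_{i,v}$ for each $v\in\{0,1\}^{\log y}$, with at most $u$ of them on any machine. It also has an independent uniform string $\sigma_i\in\{0,1\}^{\log y}$. The padding forms $k-1$ large regions and $z+2-2y$ regions with a single point. A block is in one of two states.

- If it is *idle*, all its points $p_{i,v}$ lie in one fixed site of a large padding region.
- If it is *active* with colour $\gamma\in\{0,1\}$, then $p_{i,v}$ has region $0\cdots0\,(v\oplus\sigma_i)\,\gamma$ and site bits $0\cdots0\,\gamma$.

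*The inputs $P$ and $\tilde P$.* Put
$$\ell=2+2\Big\lfloor\frac{B-2}{300s}\Big\rfloor\le B ,$$
and choose distinct blocks $i_1,\dots,i_\ell$ uniformly at random. In $P$, block $i_j$ is active with colour 0 for odd $j$ and with colour 1 for even $j$. All other blocks are idle. Mark the $\ell y/2$ points of colour 0.

Let $p=p_{i_1,v}$ for a uniform $v$. By symmetry, $p$ is a uniformly chosen marked point. Let $q=p_{i_2,v'}$, where $v'=v\oplus\sigma_{i_1}\oplus\sigma_{i_2}$. The regions of $p$ and $q$ differ only in the last bit.

Obtain $\tilde P$ by making the blocks $i_3,\dots,i_\ell$ idle and moving $q$ into the region of $p$, without changing its site bits. Now $k$ regions are large, and $(z+2-2y)+(2y-2)=z$ regions have a single point. So Lemma 10 applies to $p$. With probability at least $0.9$ some machine forwards $p$ in $\tilde P$. Let $T$ be the first such machine.

*Comparing the views.* In all these inputs, including $\tilde P$, the distances within the input of a machine depend only on whether its block is active. For fixed random bits, each machine thus has at most two possible behaviours in Round 1. With probability at least $0.8$, the random bits make Round 1 respect the memory bound both when all blocks are idle and when all are active. Fix such bits.

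For a machine $U$, let $V_U$ be the set of points that it holds after Round 1 when all blocks are active. Then $|V_U|\le2s$. Let $\Gamma_U$ consist of $U$ and all machines that send to $U$ in either behaviour. Then $|\Gamma_U|\le2s+1\le3s$. We consider two bad events.

1. *Some $V_U$ contains both $p$ and $q$.* The pair $(p,q)$ is uniform among $B(B-1)y^2\ge(By)^2/2$ pairs. At most $4ms^2$ pairs lie in a common $V_U$. So this event has probability at most $8ms^2/(By)^2$.
2. *$\Gamma_T$ meets one of the blocks $i_3,\dots,i_\ell$.* Given $\tilde P$ and $p$, these blocks form a uniform subset of the other $B-2$ blocks. So this event has probability at most $3s(\ell-2)/(B-2)\le0.02$.

If neither event occurs, $T$ receives the same messages in $P$ and $\tilde P$, and it holds no point whose position differs. It therefore forwards $p$ in $P$.

If $(By)^2\ge400ms^2$, it follows that $p$ is forwarded in $P$ with probability at least $1-0.1-0.2-0.02-0.02>0.6$. Lemma 11 then gives $\ell y\le12s$. Since $\ell\ge\max(2,B/(300s))$, we conclude that
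$$(By)^2<400ms^2,\qquad\text{or}\qquad y\le6s\ \text{ and }\ By\le3600s^2 .$$

Suppose $y\le u$. Then $y\le s$, and since $B\ge m/3$, both alternatives give $my=O(s^2)$. With $m\ge n/s$ we get $ny=O(s^3)$.

Suppose $y>u$, so that $By\ge n/24$. The first alternative gives $n^2=O(\beta ns)$, that is, $s=\Omega(n/\beta)$. The second gives $y=O(s)$ and $n=O(s^2)$, and hence $ny=O(s^3)$. Since $y>z/4$, the lemma follows. ∎

## 5 A deterministic algorithm with the same exponents

We now remove the randomness from Theorem 7, at the cost of logarithmic factors. In this section, each point is stored as a bit string of $O(1)$ words. Distances between distinct input points lie in a known range $[1,\Delta]$.

We use merge-and-reduce trees [13] in which a node sets its points aside when it has too many. At the right distance scale few nodes do so. The coordinator recovers their contents from sparse parity checks, as in expander codes [16].

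Let $J=\lceil\log n\rceil+1$ and $\nu=2J+1$, so that $\kappa=\tilde O(K)$. Let $L=\lceil\sqrt{m(\kappa^2+z)}\rceil+z$. Run Lemma 4(a) with group parameter $\min(m,L)$. In Round 2, each heavy machine (one with $b_i>\kappa$) sends $F_{\kappa+b_i}(P_i)$ and $r_{2\kappa}(P_i)$ to the coordinator. This part has load $\tilde O(L)$ in Round 1 and $O(z+mz/L)=O(L)$ in Round 2.

**The trees.** Let $g$ be the largest power of two with $g\le\min(m,L/\kappa)$. Place the machines at the leaves of $\lambda=\lceil m/g\rceil$ complete binary trees with $g$ leaves each, leaving spare leaves empty. There are fewer than $2m$ internal nodes, and
$$\kappa\lambda\le4\max(\kappa,m\kappa^2/L)\le4L .$$
For each *scale* $\tau\in\{0,1,2,4,\dots,2^{\lceil\log\Delta\rceil}\}$, define the following process.

- Leaf $M_i$ outputs $S_i=F_{2\kappa}(P_i)$ if $r_{2\kappa}(P_i)\le\tau$. Otherwise it is *silent* and outputs nothing.
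- An internal node takes the union $Q$ of the outputs of its children. It computes $F_j(Q)$ for the least $j\ge1$ with $r_j(Q)\le\tau$. If $j\le2\kappa$, it outputs this summary. Otherwise it *spills* the summary and outputs nothing.

Let $f=\min(2m,1+\lfloor z/\kappa\rfloor)$. Call $\tau$ *usable* if at most $f$ nodes spill and every silent machine is heavy.

**Lemma 14.** *Some scale $\tau\le2\delta$ is usable. For any such scale, the root outputs, the spilled summaries, and the summaries $F_{\kappa+b_i}(P_i)$ of the silent machines together form a $2J\delta$-cover of $P$.*

*Proof.* Take $\tau=0$ if $\delta<1$. Otherwise take the least scale $\tau\ge\delta$, which exists since $\delta\le\mathrm{opt}\le\Delta$. Then $\tau\le2\delta$, and every distance in $P$ that exceeds $\tau$ also exceeds $\delta$.

A silent machine has $r_{2\kappa}(P_i)>\delta$, so $b_i\ge e_i>\kappa$ and it is heavy. A spilled summary has more than $2\kappa$ points at pairwise distances greater than $\delta$. By Lemma 3, more than $\kappa$ of them lie in $Z$. Spilled summaries are disjoint, because their points are not passed upwards. So at most $z/\kappa$ nodes spill, and $\tau$ is usable.

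At any usable scale $\tau\le2\delta$, the weight of each input point ends in exactly one of the listed sets. A point of a silent machine moves by at most $\delta$. Any other point moves at most $\log g+1\le J$ times, each time by at most $\tau$. ∎

**Recovering the spilled summaries.** We use hash functions of bounded independence [7].

**Lemma 15.** *There are $O(\log(2m))$ partitions of the internal nodes, each into $O(f)$ buckets, with the following property. Every nonempty set of at most $2f$ nodes meets some bucket in exactly one node. All machines can find the same partitions deterministically, without communication, in $\tilde O(f)$ space.*

For an internal node $v$, let $x_v(\tau)$ be a bit string whose length is fixed and equal to $O(\kappa)$ words. It is zero if $v$ does not spill at scale $\tau$, and otherwise it is a nonzero encoding of the spilled summary. The *parity* of a bucket is the exclusive-or of the strings of its nodes.

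If at most $f$ nodes spill, the parities determine all the strings. Indeed, two different families with at most $f$ nonzero strings each differ at no more than $2f$ nodes. Some bucket contains exactly one of these nodes, and its parity distinguishes the families.

**Theorem 16 (Deterministic algorithm for bounded spread).** *Suppose that points are stored as bit strings of $O(1)$ words, and that distances between distinct input points lie in a known range $[1,\Delta]$. Then an $(\varepsilon,k,z)$-coreset of size $O(K+z)$ can be computed deterministically in two rounds, on $\lceil n/s^*\rceil$ machines with local memory $\tilde O(s^*\log(2\Delta))$.*

*Proof.* Consider a partition from Lemma 15 and a height $j\ge1$. Cut the height-$j$ nodes of each bucket into as few *pieces* of at most $g/2^j$ nodes as possible. There are $\lambda g/2^j$ nodes of height $j$, so this gives $O(f+\lambda)$ pieces. Create one task for each piece, over all partitions and heights, and one task for each tree. There are $\tilde O(f+\lambda)=\tilde O(m)$ tasks, and we spread them evenly over the machines.

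In Round 1, $M_i$ sends $S_i$ and $r_{2\kappa}(P_i)$ to the task of its tree and to each piece that contains one of its ancestors. These are $\tilde O(1)$ tasks. Each task hears from at most $g$ machines, so it receives $O(g\kappa)=O(L)$ words. It can now simulate the subtrees below its nodes at every scale. The process is deterministic, so different tasks agree on the nodes they share.

In Round 2, every task sends the coordinator $O(\kappa)$ words per scale. A piece sends the exclusive-or of the strings of its nodes. A tree sends its root output, its number of spilling nodes, and its number of silent machines. Since $\kappa f\le\kappa+z$, the total is
$$\tilde O\big(\kappa(f+\lambda)\log(2\Delta)\big)=\tilde O\big(L\log(2\Delta)\big).$$

The coordinator knows which heavy machines are silent at each scale. By comparing with the reported counts, it finds the least usable scale, which is at most $2\delta$. It combines the pieces into bucket parities and recovers the spilled summaries by exhaustive search. By Lemma 14 it now has a $2J\delta$-cover $P'$ of $P$, and $2J\delta\le\varepsilon\cdot\mathrm{opt}$.

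Finally, it reports $F_j(P')$ for $j=k\lceil(4/\varepsilon)^d\rceil+z$. By Lemma 3 with $\nu=1$, this is a $(2\varepsilon\cdot\mathrm{opt})$-cover of size $O(K+z)$. Running the whole algorithm with $\varepsilon/2$ in place of $\varepsilon$ therefore gives a coreset, by Lemma 2. The memory bound follows from (1) with $A=K^2+z$. ∎

## A Omitted proofs

**Proof of Lemma 3.** Choose an integer $i$ with $2\nu/\varepsilon\le2^i<4\nu/\varepsilon$. Applying the doubling property $i$ times covers each optimal ball by at most $(4\nu/\varepsilon)^d$ balls of diameter at most $2\cdot\mathrm{opt}/2^i\le\delta$. So $P\setminus Z$ is covered by at most $\kappa$ sets of diameter at most $\delta$, which proves the first claim. If $r_j(Q)>\delta$, then $q_1,\dots,q_{j+1}$ have pairwise distances greater than $\delta$. Hence $j+1\le\kappa+|Q\cap Z|$. ∎

**Proof of Lemma 9.** The function $D$ is an ultrametric with values in $[0,1]$. Consider a triangle inside one region, with strings $x,x'$ in one layer and $x''$ in the other. Its sides are $D(x,x')$, $3-D(x,x'')$ and $3-D(x',x'')$. The first is at most 1. The other two are at least 2 and differ by at most $D(x,x')$. So each region is a metric space of diameter at most 3. The distances between regions form an ultrametric and are at least 8. Hence $X$ is a metric space.

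It now suffices to split any ball of radius $\rho>0$ into at most $2^d$ sets of diameter at most $\rho/2$.

- If $\rho<2$, the ball lies in one layer of one region. Let $j\ge0$ be least with $2^{-j}\le\rho$. Either the ball is a single element, or its strings share their first $j$ letters and we split by the next letter.
- If $2\le\rho<8$, the ball lies in one region. We split by layer into two sets of diameter at most 1.
- If $\rho\ge8$, the ball is the union of all regions with some common prefix. We split by the bit following their longest common prefix. The two parts have diameter at most $\max(3,\rho/2)=\rho/2$. ∎

**Proof of Lemma 15.** Let $W$ be the least power of two with $W\ge32f$. Take a field of characteristic two with $\Theta(m)$ elements and at least $\max(2m,W)$ elements, and identify the nodes with distinct field elements. A random polynomial of degree less than $2f$, with its values truncated to $\log W$ bits, maps the nodes to $W$ buckets uniformly and $2f$-wise independently.

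Fix a set of $a$ nodes, where $1\le a\le2f$. If no bucket contains exactly one of them, then at least $a/2$ of them land in the bucket of an earlier one. This has probability at most $2^a(a/W)^{a/2}\le2^{-a}$.

Take $E=\lceil\log(8m)\rceil$ independent polynomials. The probability that some set fails for all of them is at most
$$\sum_{a\ge1}(2m)^a\,2^{-aE}\le\sum_{a\ge1}4^{-a}<1 .$$
So a good tuple of polynomials exists. A tuple occupies $\tilde O(f)$ words, and it can be tested in $\tilde O(f)$ space by enumerating all sets of at most $2f$ nodes. Every machine takes the lexicographically first good tuple. ∎
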